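\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.25cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}

\title{Positive solutions with prescribed crystallographic symmetry\\ for the fractional scalar field equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Statement of the problem}

Fix $n\ge2$, $s\in(0,1)$ and $2<q<\frac{2n}{n-2s}$. We study bounded positive solutions of
\begin{equation}\label{eq}
(-\Delta)^su+u=u^{q-1}\qquad\mbox{in }\R^n
\end{equation}
and ask which groups occur as the group ${\rm Sym}(u)$ of all isometries preserving $u$.

Nazarov and Shcheglova \cite[Theorem 5.1]{NS}, extending the local results of \cite{LNN}, obtained periodic solutions of (\ref{eq}) by reflecting a least energy solution in a polyhedron. This requires a group generated by reflections, as are 4 of the 17 wallpaper groups and 7 of the 230 space groups. They also found solutions with an arbitrary lattice of periods, and breather-type solutions, which decay in some variables. In large cells these solutions have one peak per fundamental domain, and ${\rm Sym}(u)$ is not determined in \cite{NS}. Invariance under a group is easy to impose. The difficulty is to exclude further symmetries, such as a mirror or a center of inversion.

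Let $2\le k\le n$ and $x=(x',x'')\in\R^k\times\R^{n-k}$. Let $G$ be a crystallographic group, that is, a discrete cocompact group of isometries of $\R^k$, and let $G_R$ be its conjugate by the dilation $x'\mapsto Rx'$. The linear parts $g'$ of the elements $g\in G$ form the point group $P$. By a reflection we always mean a reflection in a hyperplane. The hyperplanes of reflections in $G$ are its mirrors.

\begin{theorem}\label{main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $k=2$ or $k=3$, and $G$ is arbitrary;
\item[(b)] $P$ contains no reflection (for instance, $G$ preserves orientation);
\item[(c)] $G$ has a mirror whose normal line is $P$-invariant;
\item[(d)] $G$ is generated by reflections.
\end{enumerate}
Then for every $N$ and all sufficiently large $R$, equation (\ref{eq}) has at least $N$ pairwise noncongruent bounded positive solutions with
$$
{\rm Sym}(u)=G_R\times O(n-k).
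$$
If $k<n$, they tend to zero uniformly as $|x''|\to\infty$.
\end{theorem}

Thus every wallpaper group and every space group, with arbitrary lattice parameters, is after dilation the full symmetry group of a positive solution. We expect the same for all crystallographic groups, but for $k\ge4$ we prove it only under (b), (c) or (d). Regarding $k=1$, note that for $s=1$, $n=2$, $q=4$ every positive solution decaying uniformly in one variable is, up to translation, even in the other \cite{WY}.

We reduce (\ref{eq}) to the periodic Riesz energy of the peaks by the Lyapunov--Schmidt method, as in \cite{DPW}. The main task is to find stable critical points of this energy with symmetry exactly $G$. We have no control of the symmetries of global minimizers, so we mostly use saddle points made of long chains of peaks and of small clusters held by the field of these chains. For $s=1$, chains and networks of peaks go back to \cite{Ma,AMPW}; the latter paper gives sign-changing solutions of finite energy without symmetry. Critical points of a Riesz energy on the two-torus are counted in \cite{CS}.

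Section 2 introduces the energies and our notion of stability. Section 3 constructs chains and clusters, and Section 4 passes from them to solutions. Theorem \ref{main} is proved in Section 5. Two lemmas on clusters are proved in the Appendix.

Throughout, $p=q-1$ and $\alpha=n+2s$, so that $\alpha>k\ge2$. The lattice of translations in $G$ is $\Lambda$. The stabilizer of $z$ is $G_z$. Positive constants $c,C$ do not depend on the large parameters $m$ and $R$.

\section{Some basic notions}

\subsection{The ground state}

By \cite[Section 3]{FLS}, equation (\ref{eq}) has a smooth, radial, strictly decreasing solution $U\asymp(1+|x|)^{-\alpha}$ such that the kernel of $(-\Delta)^s+1-pU^{p-1}$ in $L_2(\R^n)$ is spanned by $\partial_1U,\dots,\partial_nU$. The kernel $\K$ of $((-\Delta)^s+1)^{-1}$ is positive, has integral $1$, and satisfies $|x|^\alpha\K(x)\to\varkappa>0$ at infinity \cite[Appendix C]{FLS}. By standard regularity \cite{Si}, $\nabla U$ is bounded. We claim that
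\begin{equation}\label{tail}
\nabla U(x)=\varkappa M\,\nabla|x|^{-\alpha}+o(|x|^{-\alpha-1}),\qquad M=\int U^p.
\end{equation}
By subordination, $\K$ is a mixture of Gaussians. So it is convex in $|x|^2$, and its asymptotics can be differentiated. For $|x|=r$, split $U^p$ in $U=\K*U^p$ by a cutoff equal to $1$ in $B_{r/4}$ and to $0$ outside $B_{r/2}$. The inner part gives the right-hand side of (\ref{tail}). The outer part contributes at most $Cr^{-p\alpha-1}+Cr^{-(p-1)\alpha}\sup_{|y|\ge r/4}|\nabla U|$. Finitely many iterations give $\nabla U=O(r^{-\alpha-1})$, and then (\ref{tail}).

\subsection{Configurations and clusters}

A \emph{configuration} is a locally finite $G$-invariant set $X\subset\R^k$. It is \emph{exact} if its symmetry group is $G$. We label the points of $X/\Lambda$ and move them equivariantly, each within the fixed set of its stabilizer. On the resulting manifold we consider
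$$
E(X)=\frac12\sum_{x\in X/\Lambda}\ \sum_{y\in X\setminus\{x\}}|x-y|^{-\alpha}.
$$
A \emph{$K$-cluster} is a finite set $Z=\{z_i\}$ invariant under a finite group $K\subset O(k)$, deformed in the same way. For a positive definite $K$-invariant quadratic form $Q$ we put
$$
\E_Q(Z)=\sum_{i<j}|z_i-z_j|^{-\alpha}+\sum_iQ(z_i).
$$

\subsection{Blocks}

Let $F$ be a smooth function on a manifold. Let $\A$ be a compact subset of another manifold, and let $\B=\B^1\times\dots\times\B^l$, $l\ge0$, be a product of closed Euclidean balls centered at $0$. Suppose that a neighborhood of $\A\times\B$ is mapped into the domain of $F$ by a local diffeomorphism. We call $\A\times\B$ a \emph{block} for $F$ if
\begin{enumerate}
\item[(B1)] $y^j\cdot\nabla_{y^j}F(a,y)<0$ whenever $y^j\in\partial\B^j$;
\item[(B2)] $\max_{\B}F(a_0,\cdot)<\min_{\partial\A\times\B}F$ for some $a_0\in\A$.
\end{enumerate}
A compact sublevel set above the minimum level is a block with $l=0$. By the Morse lemma, a nondegenerate critical point lies in arbitrarily small blocks.

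\begin{lemma}\label{block}
Every $C^1$ function $\Phi$ sufficiently $C^1$-close to $F$ on a block has a critical point in it.
\end{lemma}

\begin{proof}
We use Wa\.zewski's retract argument. Conditions (B1), (B2) hold for $\Phi$. If there is no critical point, approximate $-\nabla\Phi$ (in a product metric) by a smooth field that decreases $\Phi$ at a uniform rate and points outward on the faces $y^j\in\partial\B^j$. The trajectory of $(a_0,y)$ must leave the block, and it cannot reach $\partial\A\times\B$. So it exits transversally through $\A\times\partial\B$. The exit point defines a retraction of $\B$ onto $\partial\B$, which is impossible.
\end{proof}

\begin{rem}\label{prod}\rm
Let $\zeta$ range over a fixed block for a function $\E$. Suppose that
$$
F_m(a,y,\zeta)=F^0_m(a)+\E(\zeta)+o(1),\qquad (a,y)\in\A_m\times\B_m,
$$
where the remainder and its $\zeta$-gradient are uniformly small. Suppose also that (B1) holds for $y$, and that $\min_{\partial\A_m}F^0_m-\min_{\A_m}F^0_m\to\infty$. Then the product is a block for $F_m$ for large $m$: in (B2), take a minimizer of $F^0_m$.
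\end{rem}

\section{Chains and traps}

\subsection{Rods}

Let $v\in\Lambda$ be primitive. Take inequivalent lines $\ell_1,\dots,\ell_J$ parallel to $v$ such that distinct lines in $\bigcup G\ell_j$ are disjoint, and give the orbit $G\ell_j$ a density $\lambda_j>0$. We move the lines equivariantly by translations, keeping them disjoint. Let $E_\infty$ be the interaction energy of distinct lines per period, with kernel $|x-y|^{-\alpha}$. Since $\alpha>2$, it tends to infinity when two lines approach. So its sublevel sets are compact.

Put on $\ell_j$ equally spaced points, $m_j$ per period, invariantly under the stabilizer of $\ell_j$, where $m_j/m\to\lambda_j|v|$. Deform them into a \emph{chain}
$$
x_i=b+iv/m_j+\xi_i+y_i,\qquad \xi_i\parallel v,\quad y_i\perp v,
$$
where $\xi$ and $y$ are $m_j$-periodic with zero mean, and extend by $G$. We regard $E_\infty$ as a function of the points $b\in\R^k/\Lambda$. Set $\|y\|^2=m^{\alpha+2}\sum|y_{i+1}-y_i|^2$, summing over a period of all chains. Then $\max|y_i|\le Cm^{-(\alpha+1)/2}\|y\|$, and likewise for $\xi$.

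\begin{lemma}\label{rods}
For large $m$, the sets $\A=\{E_\infty\le\min E_\infty+1,\ \|\xi\|^2\le m^{\alpha-1}\}$ and $\B=\{\|y\|\le1\}$ form a block for $E$. Moreover,
\begin{equation}\label{barrier}
E(a,y)=E(a,0)+O(1),\qquad m^{-1}\Big(\min_{\partial\A}E(\cdot,0)-\min_\A E(\cdot,0)\Big)\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
On $\A\times\B$ the displacements are $O(1/m)$, and consecutive ones differ by $o(1/m)$. Write $E=S(\xi,y)+I$, where $S$ contains the pairs within a chain. Convexity of $t^{-\alpha}$ gives $S(\xi,0)\ge S(0,0)+c\|\xi\|^2$. Also
$$
-y\cdot\nabla_yS=\alpha\sum_i\sum_{d\ge1}\frac{|y_{i+d}-y_i|^2}{|x_{i+d}-x_i|^{\alpha+2}}\asymp\|y\|^2.
$$
Next, $I=m^2(E_\infty+o(1))$ and $\nabla_{x_i}I=O(m)$. Hence $\xi$ changes $I$ by $O(m)$, and $|y\cdot\nabla_yI|\le Cm^{(3-\alpha)/2}\|y\|$. The latter is $o(\|y\|)$ if $k\ge3$.

If $k=2$, all lines are parallel. Comparing sums with integrals, we see that $\nabla_{x_i}I$ is constant along a chain up to $O(1)$. As $y$ has zero mean, $|y\cdot\nabla_yI|\le Cm\max|y_i|=o(\|y\|)$. In both cases we obtain (B1) and (\ref{barrier}), hence (B2).
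\end{proof}

Suppose now that all the lines are parallel. Let $V_m$ be the potential of the lines with uniform densities $m_j/|v|$. We define an \emph{axis} parallel to $v$, and small and large \emph{beads}, in two situations.
\begin{enumerate}
\item[(N2)] $k=2$, $J\ge2$, and $G$ has no mirrors. Keep the order of the lines as at a minimizer of $E_\infty$, and fix a strip between two adjacent inequivalent lines. Across it $V_m$ is strictly convex, and the axis is its line of minima. A small bead is a point, and a large bead is a pair of points.
\item[(N3)] $k=3$, and the stabilizers of the lines allow no motion. The axis is a further line lying in two mirrors, so its pointwise stabilizer $K$ is dihedral. As $\Delta V_m\ge cm$, in one of the mirrors the second derivative of $V_m$ across the axis is at least $cm$. A small bead is a point of the axis. A large bead is the $K$-orbit of a point of that mirror off the axis.
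\end{enumerate}
The stabilizer of the axis induces on it an infinite cyclic or dihedral group $\Gamma$. In a fundamental interval of $\Gamma$ we place six beads in the order small, small, large, small, large, large, and extend by $G$. The lengths of the runs show that the resulting two-sided word, the \emph{necklace}, has no symmetries besides those in $\Gamma$.

\begin{lemma}\label{neck}
For some $d>0$ and all large $m$, $E$ has a block whose configurations consist of chains from Lemma \ref{rods} and necklaces. The beads have diameter $o(1)$, are $o(1)$-close to their axes, and are at least $d$ apart along them.
\end{lemma}

\begin{proof}
Let $t$ denote the positions of the beads along the axis, with all gaps at least $d$. Let $\zeta$ denote the transversal coordinates of their points, in a small fixed neighborhood of the axis. In (N2) a large bead is $\{(\zeta_1,t_i+\eta),(\zeta_2,t_i-\eta)\}$ with $w=\zeta_2-\zeta_1>0$. We write $\eta=w^{1+\alpha/2}\tilde\eta$, $|\tilde\eta|\le1$.

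Let $F^0(a,\zeta)$ be the sum of the chain energy at $y=0$, the internal energies of the beads at $\eta=0$, and the values of $V_m$ at their points. Beads of size $m^{-1/(\alpha+2)}$ cost only $o(m)$ more than the value of $V_m$ on the axis. By this and (\ref{barrier}), the set $\A'=\{F^0\le\min F^0+\sqrt m\}$ is compact in the interior of the range of $(a,\zeta)$, and on it the beads are $o(1)$-close to the axis.

Near the axis the potential of the chains is $V_m+O(1)$ in $C^1$. A pair has internal energy $w^{-\alpha}-2\alpha\tilde\eta^2+o(1)$, in $C^1$ with respect to $\tilde\eta$. This gives (B1) for $\tilde\eta$. The beads exert forces $O(1)$ on the points of the chains, so (B1) persists for $y$.

Finally, $E=F^0+I_b+O(1)$, where $I_b\ge0$ is the interaction of distinct beads and $O(1)$ is independent of $d$. At a fixed $t$ we have $I_b\le C$, while $I_b\ge cd^{-\alpha}$ if a gap equals $d$. So (B2) holds for $\A'\times\{t\}$ if $d$ is small and then $m$ is large.
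\end{proof}

\subsection{Two elementary estimates}

\begin{lemma}\label{jensen}
Let $t_0<\dots<t_N$, $a=(t_N-t_0)/N$, $c_\alpha=\sum_{d\ge1}d^{-\alpha}$ and $\psi(g)=g^{-\alpha}-1+\alpha(g-1)\ge0$. Then
$$
a^\alpha\sum_{i<j}(t_j-t_i)^{-\alpha}\ge c_\alpha N-C+\sum_{i=1}^N\psi\Big(\frac{t_i-t_{i-1}}a\Big).
$$
For equally spaced points the left-hand side is at most $c_\alpha N$.
\end{lemma}

\begin{proof}
The terms with $j-i=1$ give $N+\sum\psi$. For $d\ge2$ we have $\sum_i(t_{i+d}-t_i)\le dNa$. By the Jensen and Bernoulli inequalities, the terms with $j-i=d$ give at least $d^{-\alpha}(N-(\alpha+1)d)$. Now sum over $d$ and use $\alpha>2$. The last claim is clear.
\end{proof}

For $\nu\ge2$ put $\Theta(r,r',\varphi)=\sum_{j=1}^\nu d_j^{-\alpha}$, where $d_j=|r-r'e^{i(\varphi+2\pi j/\nu)}|$, and $w(r,r')=-\partial^2_\varphi\Theta(r,r',0)$.

\begin{lemma}\label{angle}
With integration over the simplex $t_j\ge0$, $\sum t_j=1$,
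\begin{equation}\label{HG}
\partial_\varphi\Theta=-C(\alpha,\nu)\sin(\nu\varphi)\,(rr')^\nu\int\Big(\sum t_jd_j^2\Big)^{-\alpha/2-\nu}dt.
\end{equation}
If $r<r'$ and $|\varphi|\le c(1-r/r')$, then
$$
-\varphi\,\partial_\varphi\Theta\asymp w(r,r')\varphi^2,\qquad w(r,r')\ge c\,(r/r')^\nu r'^2(r'-r)^{-\alpha-2}.
$$
\end{lemma}

\begin{proof}
We have $\Theta=\sum f(\xi_j)$, where $f(\xi)=(r^2+r'^2-2rr'\xi)^{-\alpha/2}$ and the $\xi_j$ solve $T_\nu(\xi)=\cos\nu\varphi$ for the Chebyshev polynomial $T_\nu$. Hence $\partial_\varphi\Theta=-\nu\sin(\nu\varphi)\sum f'(\xi_j)/T_\nu'(\xi_j)$. The sum is a positive multiple of a divided difference of $f'$, and the Hermite--Genocchi formula gives (\ref{HG}). In the stated range each $d_j$ is comparable with its value at $\varphi=0$. For the lower bound, integrate only over $t_j\le c(1-r/r')^2$, $j<\nu$.
\end{proof}

\subsection{Nets and traps}

A \emph{net} is a locally finite $G$-invariant union $\Sigma$ of segments $e$ (edges) meeting only at their ends, with invariant densities $\lambda_e>0$. We require that the stabilizer of each end of an edge does not preserve that edge. We use two kinds of nets.
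\begin{itemize}
\item In a \emph{rigid} net, the line of each edge is the fixed set of a subgroup of $G$.
\item A \emph{polygonal} net consists of the edges of a tiling of $\R^2$ by congruent regular polygons, with $|e|=1$ and $\lambda_e=2$. The rotations in $G$ about each vertex must permute the edges there transitively, and the reflection in any edge must send every vertex to a $G$-equivalent one.
\end{itemize}
Let $\mu=\sum\lambda_e\,dl|_e$ and $V=|\cdot|^{-\alpha}*\mu$. We place $m_e=\lceil m\lambda_e|e|\rceil$ points on each edge.

\begin{lemma}\label{net}
For large $m$, $E$ has a block of configurations that lie $o(1)$-close to $\Sigma$ and whose counting measures, divided by $m$, converge to $\mu$.

Let further $z\notin\Sigma$ be a nondegenerate local minimum of $V$, let $Q=\frac12D^2V(z)$, and fix a block of $G_z$-clusters for $\E_Q$. Then $E$ has a block consisting of such configurations together with the orbit of $z'+\tau Z$. Here $\tau=m^{-1/(\alpha+2)}$, $Z$ lies in the fixed block, and $z'=z+o(1)$ is fixed by $G_z$.
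\end{lemma}

\begin{proof}
\emph{Step 1: positions along the edges.} First keep the points inside the edges, and let $\A$ be the compact set where $E\le\min E+m^\alpha$. Equal spacing gives $\min E\le c_\alpha\sum m_e^{\alpha+1}|e|^{-\alpha}+Cm^\alpha$, since $\sum_{i,j\ge1}(i+j)^{-\alpha}<\infty$. Compare this with Lemma \ref{jensen}. On $\A$, the interaction of distinct edges is $O(m^\alpha)$, each edge has $\sum\psi\le C$, and its points span a length $|e|-O(1/m)$. So all gaps, including those at the ends, are $\asymp1/m$, and the points are within $O(m^{-1/2})$ of equal spacing. A rigid net has no other variables, and the first claim follows for it.

\emph{Step 2: transversal variables in a polygonal net.} Describe the $m$ points of each half of an edge by polar coordinates $(r_i,\theta_i)$ about its vertex, with $\theta$ measured from the edge. Let $S$ be the energy of the pairs attached to the same vertex or the same edge, and put $\|\theta\|^2=-D^2_\theta S(r,0)[\theta,\theta]$. Pairs at one vertex give the terms $\Theta(r_i,r_j,\theta_i-\theta_j)$. For a pair on opposite halves of an edge, with $d=1-r-r'\ge c/m$,
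\begin{equation}\label{pair}
|1-re^{i\theta}-r'e^{i\theta'}|^2=d^2+(r\theta+r'\theta')^2+d(r\theta^2+r'\theta'^2)+O(r\theta^4+r'\theta'^4).
\end{equation}
Thus every term of $\|\theta\|^2$ is nonnegative. The middle pair gives $\theta_m^2\le Cm^{-\alpha-1}\|\theta\|^2$, and Lemma \ref{angle} gives $\sum i^2(\theta_{i+1}-\theta_i)^2\le Cm^{-\alpha}\|\theta\|^2$. Hence $\max|\theta_i|\le Cm^{-\alpha/2}\|\theta\|$.

For $\|\theta\|\le1$ the angles are $o(1/m)$, so Lemma \ref{angle} and (\ref{pair}) yield $-\theta\cdot\nabla_\theta S\asymp\|\theta\|^2$. The remaining pairs are at distance at least $c$. Their $\theta$-gradient vanishes at $\theta=0$, since the configuration is then symmetric about every edge. So they contribute $O(m^2\max\theta_i^2)=o(\|\theta\|^2)$ to $\theta\cdot\nabla_\theta E$. A linear change of $\theta$, smooth in $r$, turns $\{\|\theta\|\le1\}$ into a ball $\B$. Then (B1) holds, and $E$ oscillates by $O(1)$ over $\B$, which gives (B2).

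\emph{Step 3: the cluster.} Near $z$, the potential of the chains at $\theta=0$, divided by $m$, converges to $V$ with all derivatives. Let $z'=z'(a)$ be its critical point near $z$. The cluster contributes $O(m\max|\theta_i|)=o(1)$ to $\theta\cdot\nabla_\theta E$, so (B1) persists. Since $m\tau^2=\tau^{-\alpha}$, Taylor's formula gives
$$
\tau^\alpha E=\tau^\alpha F^0(a)+|Gz/\Lambda|\,\E_Q(Z)+o(1),
$$
where $F^0$ is the energy of Step 1 plus $O(m)$. Remark \ref{prod} applies.
\end{proof}

We need two special clusters. The first is a balanced configuration in the sense of \cite{AC}.

\begin{lemma}\label{tri}
Let $k\in\{2,3\}$ and $Q=\frac12\sum a_ix_i^2$, where the $a_i$ are positive and distinct and $a_1>a_2$. Then $\E_Q$ has a nondegenerate critical point that is an isosceles triangle, with base parallel to the $x_1$-axis, altitude on the $x_2$-axis, and legs longer than the base.
\end{lemma}

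\begin{lemma}\label{chiral}
Let $k=2$, let $Q$ be a positive multiple of $|x|^2$, and let $C_\nu$ be the rotation group of order $\nu\in\{2,3\}$. Then $\E_Q$ has a block of $C_\nu$-clusters, each of which has symmetry group exactly $C_\nu$.
\end{lemma}

\section{Reduction Theorem}

\begin{theorem}\label{red}
Given a block for $E$, for all large $R$ there are a configuration $X_R$ in it and a positive solution $u$ of (\ref{eq}), invariant under $G_R\times O(n-k)$ and decaying in $x''$, such that
\begin{equation}\label{form}
\Big\|u-\sum_{x\in X_R}U(\cdot-Rx)\Big\|_\infty\le CR^{-\alpha}.
\end{equation}
If all configurations in the block are exact, then ${\rm Sym}(u)=G_R\times O(n-k)$ for large $R$.
\end{theorem}

\begin{proof}
\emph{Step 1: the linear problem.} For now let $X=(x_1,\dots,x_N)$ range over a compact set of tuples of distinct points of $\R^k/\Lambda$, without symmetry. Let $W=\sum U_\xi$, where $U_\xi=U(\cdot-\xi)$ and $\xi$ runs over the peaks $R(x_i+\Lambda)$. Choose a radial $\chi\in C_0^\infty$ such that $Z_j=\chi\partial_jU$ satisfy $\int Z_j\partial_lU=\delta_{jl}$. For $j\le k$, let $Z_{ij}$ be the periodization of $Z_j(\cdot-Rx_i)$. We use the space of continuous $L_2$ functions on $\Omega_R=(\R^k/R\Lambda)\times\R^{n-k}$ that are radial and decay in $x''$, with norm $\|\cdot\|_\infty+\|\cdot\|_2$. Consider
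$$
\phi-\K*\Big(pW^{p-1}\phi+\sum c_{ij}Z_{ij}\Big)=f,\qquad \int_{\Omega_R}\phi Z_{ij}=0.
$$

We claim that $\|\phi\|_\infty+|c|\le C\|f\|_\infty$ for large $R$. Otherwise there is a sequence with $R\to\infty$, $\|\phi\|_\infty+|c|=1$ and $\|f\|_\infty\to0$. The functions $\phi-f$ are equicontinuous. Near any peak they subconverge to a bounded solution of $\phi=\K*(pU^{p-1}\phi+\sum c_jZ_j)$, which is $O(|x|^{-\alpha})$ by iteration. Testing the equation with $\partial_jU$ gives $c_j=0$. Nondegeneracy, symmetry in $x''$ and orthogonality then give $\phi=0$. So along the sequence $c\to0$ and $W^{p-1}\phi\to0$ uniformly. Hence $\phi\to0$ uniformly, a contradiction.

The set $\{pW^{p-1}>1/2\}$ has bounded measure in $\Omega_R$, so also $\|\phi\|_2\le C(\|f\|_\infty+\|f\|_2)$. The problem is a compact perturbation of the identity, hence uniquely solvable.

\emph{Step 2: the nonlinear problem.} The error $W^p-\sum U_\xi^p$ is $O(R^{-\alpha})$ in $L_\infty$ and bounded in $L_1(\Omega_R)$, so it is small in our norm. The contraction principle gives a unique small $(\phi,c)$ such that $u=W+\phi$ satisfies
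\begin{equation}\label{proj}
u=\K*g,\qquad g=u_+^p+\sum c_{ij}Z_{ij},\qquad \int_{\Omega_R}\phi Z_{ij}=0.
\end{equation}
By Step 1, $\|\phi\|_\infty\le CR^{-\alpha}$. By the implicit function theorem, $(\phi,c)$ is $C^1$ in $X$.

\emph{Step 3: the multipliers.} Put the origin at $Rx_i$, multiply (\ref{proj}) by $\partial_j(U^p)$, and integrate over $\R^n$:
$$
c_{ij}+o(|c|)=-\int_{\R^n}(u_+^p-pU^{p-1}u)\,\partial_jU.
$$
For a small fixed $\delta$ we have $|u-U|\le CR^{-\alpha}\le U/2$ in $B_{\delta R}$. There the integrand is the odd function $(1-p)U^p\partial_jU$ plus $O(R^{-2\alpha}U^{p-2}|\nabla U|)$. By (\ref{tail}), this ball contributes $O(R^{n-1-2\alpha})=o(R^{-\alpha-1})$.

Outside the ball, $u_+^p-pU^{p-1}u=\sum_{\xi\ne0}U_\xi^p+o(1)W+O(R^{-\alpha})$. The integrals of $W|\nabla U|$ and $|\nabla U|$ over this region are $O(R^{-\alpha-1})$ and $O(R^{n-1-\alpha})$. So (\ref{tail}) and dominated convergence give, uniformly in $X$,
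$$
c=\varkappa M^2R^{-\alpha-1}\big(\nabla E(X)+o(1)\big).
$$

\emph{Step 4: the reduced functional.} Let $I(X)=\int_{\Omega_R}\big(\frac12ug-\frac1qu_+^q\big)$. Then $dI=\sum c_{ij}\int Z_{ij}\,du$. Differentiating the orthogonality conditions gives $\nabla I=-R({\rm Id}+o(1))c$. So $c=0$ at critical points of $\Phi_R=-R^\alpha I/(\varkappa M^2)$, and $\nabla\Phi_R\to\nabla E$ on compact sets. The space of tuples is connected, so $\Phi_R\to E$ in $C^1$ up to additive constants.

By uniqueness, $\Phi_R$ is invariant under relabeling and under $G$, and $u$ is $G_R$-invariant when $X$ is $G$-invariant. Lemma \ref{block} gives a critical point $X_R$ among configurations. By symmetric criticality for the finite group $G/\Lambda$, it is critical among all tuples. Thus $u=\K*u_+^p>0$ solves (\ref{eq}), classically by \cite{Si}.

\emph{Step 5: exactness.} The set $\{u\ge U(0)/2\}$ lies within a bounded distance of $\R^k$ and contains a translate of $R\Lambda$. So every symmetry splits into isometries of $\R^k$ and $\R^{n-k}$. The second components form a bounded group containing $O(n-k)$, which must be $O(n-k)$.

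Suppose that along a sequence $R\to\infty$ there are rescaled first components $\sigma_R\notin G$. By (\ref{form}), all powers of $\sigma_R$ map $X_R$ into its $1/R$-neighborhood. After composing with translations from $\Lambda$, we may assume $\sigma_R\to\sigma$ and $X_R\to X$. Then $\sigma X=X$, so $\sigma\in G$, and we may assume $\sigma={\rm id}$. By induction, all powers of $\sigma_R$ move each point of $X_R$ in a fixed large ball by at most $1/R$. The isometry group has no nontrivial small subgroups, so $\sigma_R={\rm id}$, a contradiction.
\end{proof}

\section{Positive periodic solutions}

\subsection{General scheme}

By Theorem \ref{red}, it suffices to find blocks of exact configurations with arbitrarily many points per period, since solutions with different densities of peaks are not congruent. We take them from Section 3, with $m$ large. Points of chains are distinguished from points of beads and clusters by the number of their neighbors within a small fixed distance. So any symmetry $\sigma$ of a configuration respects this division.

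\subsection{Rod structures}

For $g\in G$ let $\Pi_g$ be the span of all vectors $gx-x$. We call a primitive $v\in\Lambda$ \emph{admissible} if there is no $g$ with $g'v\ne\pm v$ and $\Pi_g\subset{\rm span}(v,g'v)$.

\begin{lemma}\label{adm}
Let $v$ be admissible. Then Lemma \ref{rods} provides blocks in which every symmetry of a configuration is, modulo $G$, the identity or a reflection with normal $v$. These configurations are exact if $v$ is normal to a mirror, or if the reflection in $v^\perp$ does not preserve $\Lambda$.
\end{lemma}

\begin{proof}
The elements with $g'v=\pm v$ induce a crystallographic group $\bar G$ on $Y=\R^k/\R v$. For any other $g$, the line $x+\R v$ meets its image only if $gx-x\in{\rm span}(v,g'v)$, and this fails for almost all $x$. So there is a small ball in $Y$ such that the cylinder over it is at positive distance from all its images under elements not acting trivially on $Y$. Take $J$ lines over a grid in this ball, with distinct $\lambda_j\in[1,2]$, and let the $m_j$ be distinct primes. Then
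\begin{equation}\label{grid}
\min E_\infty\le CJ^{1+(\alpha-1)/(k-1)},
\end{equation}
with $C$ independent of $J$.

A symmetry $\sigma$ permutes the chains and their mean lines, and it preserves the numbers $m_j$. Modulo $G$, it preserves $\ell_1$. It then induces an isometry $\bar\sigma$ of $Y$ that fixes the point $\ell_1$ and preserves each orbit $\bar G\ell_j$. Hence $\bar\sigma$ preserves the Dirichlet cell $D$ of $\ell_1$, which is a fundamental domain for $\bar G$. Choose the representatives $\ell_j$ in $D$. Those in the interior of $D$ are fixed by $\bar\sigma$.

If $\bar\sigma\ne{\rm id}$, all $J$ points therefore lie on boundedly many pieces of hyperplanes of bounded size. For $k=2$ this is impossible when $J$ is large. For $k\ge3$ it gives $J/2$ pairs at distance at most $CJ^{-1/(k-2)}$. Then $E_\infty\ge cJ^{1+(\alpha-1)/(k-2)}$, which contradicts (\ref{grid}) when $J$ is large. Fix such a $J$.

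Thus $\sigma$ is a translation by $tv$ or a reflection with normal $v$. In the first case $m_1t,m_2t\in\Z$, so $\sigma\in\Lambda$. In the second case, the commutators of $\sigma$ with $\Lambda$ are translations along $v$. They lie in $\Lambda$, so the reflection in $v^\perp$ preserves $\Lambda$. If $v$ is normal to a mirror, the product of the two reflections is a translation along $v$, so $\sigma\in G$.
\end{proof}

A vector spanning a $P$-invariant line is admissible, and the normal to a mirror is a lattice direction. This proves case (c).

In case (b) with $k\ge3$, every $g'\ne{\rm Id}$ has ${\rm rank}(g'-{\rm Id})\ge2$. So $v$ is admissible if it avoids those of the subspaces ${\rm Im}(g'-{\rm Id})$ that are planes. There are finitely many of them, and only finitely many linear reflections preserve $\Lambda$. This proves (b) for $k\ge3$.

\subsection{Structures in $\R^2$}

For $p1$ and $p2$ every $v$ is admissible, and Lemma \ref{adm} applies. The groups $pm$, $cm$, $pmm$, $pmg$, $cmm$ satisfy (c). For $pg$ and $pgg$ take $v$ along a glide axis and add necklaces (N2). A reflection with normal $v$ would reverse a necklace, whereas $\Gamma$ consists of translations. So the configurations are exact by Lemma \ref{adm}.

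The other eight groups contain a rotation of order at least $3$. After scaling, each preserves a tiling with unit edges:
\begin{itemize}
\item for $p3$, $p3m1$, $p31m$, the hexagonal Voronoi cells of $z+\Lambda$, where $G_z\cong P$;
\item for $p6$, $p6m$, the triangles with vertices at the sixfold centers;
\item for $p4$, $p4m$, $p4g$, the squares with vertices at all the fourfold centers.
\end{itemize}
These give polygonal nets. Indeed, the rotations about a vertex are transitive on its edges, the ends of an edge represent all vertices modulo $\Lambda$, and the linear part of the reflection in an edge preserves $\Lambda$.

At the center $z$ of a tile, symmetry of the tiling and $\Delta V>0$ show that $\nabla V=0$ and that $D^2V$ is a positive scalar. The group $G_z$ is $C_\nu$ or the dihedral group of order $2\nu$, with $\nu\in\{2,3\}$. We apply Lemma \ref{net} with the block of Lemma \ref{chiral} in the first case. In the second we use regular $\nu$-gons with vertices on mirrors and minimize over the radius. In both cases the clusters have symmetry group $G_z$. Any $\sigma$ preserves the cluster at $z$ modulo $G$, so $\sigma\in G$.

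\subsection{Structures in $\R^3$}

We use the classification of space groups and the conventional cells of \cite{IT}, with the $x_3$-axis vertical. By (b) and (c), we may assume that $P$ contains a reflection, and that $G$ has either no mirrors or two intersecting ones.

\medskip\noindent{\bf Noncubic groups without mirrors, and $Pa\bar3$, $Fd\bar3$, $Ia\bar3$, $I\bar43d$, $Ia\bar3d$.}
Here $v$ can fail to be admissible in only two ways. Either it is normal to a rotation axis of order at least $3$, or it is oblique to a glide plane and its projection $\pi v$ to that plane is parallel to a glide vector.

The glide vectors belonging to a reflection in $P$ form a coset $b+\pi\Lambda\ne\pi\Lambda$, with $2b\in\Lambda$. Consider the condition
$$
(*)\qquad\mbox{for every reflection in $P$, $\pi v$ is nonzero and is parallel to no glide vector.}
$$
It says that the primitive vector of $\pi\Lambda$ along $\pi v$ is not congruent to $2b$ modulo $2\pi\Lambda$. Hence, if $(*)$ holds for $v$, it holds on $v+2^L\Lambda$ for large $L$. This set is not covered by finitely many planes. So one vector satisfying $(*)$ is enough to obtain exact configurations from Lemma \ref{adm}.

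Monoclinic groups have a single reflection in $P$, and such a vector exists. The table treats the other lattices. In a coordinate plane, a glide vector of type $a$, $b$, $c$ or $e$ has an entry in $\frac12+\Z$. For type $e$ the other entry is an integer and both orders occur. For type $n$ both entries are in $\frac12+\Z$, and for type $d$ they are in $\frac14+\frac12\Z$. Vectors of type $c$ are never horizontal.
\begin{center}\small
\begin{tabular}{lll}
lattice & possible glides & $v$ satisfying $(*)$\\ \hline
orthorhombic $P$; $Pa\bar3$ & only $a,b,c$ & $(1,1,1)$\\
orthorhombic $P$ & at least one $n$ & a permutation of $(1,2,4)$\\
orthorhombic $C$ & horizontal $e$, vertical $c$ & $(1,1,0)$\\
orthorhombic $I$ & $e$ & $(1,1,1)$\\
orthorhombic $F$; $Fd\bar3$ & $d$ & $(1,2,4)$\\
tetragonal $P$ & horizontal $n$, diagonal $c$, axial $a,b$ & $(1,2,1)$\\
tetragonal $P$ & horizontal $n$, diagonal $c$, axial $c$ or $n$ & $(1,2,0)$\\
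trigonal, hexagonal & vertical $c$ & generic horizontal
\end{tabular}
\end{center}
Base-centered lattices are oriented as $C$. In the second row, let $o_i$ be the $2$-adic order of $v_i$. A glide along $x_i$ in the $x_ix_j$-plane requires $o_i\ge o_j$, and an $n$-glide requires $o_i\ne o_j$. There are at most two inequalities, so distinct orders can be chosen.

There remain the tetragonal $I$ groups and $Ia\bar3$, $I\bar43d$, $Ia\bar3d$. Their glides have type $e$ in coordinate planes and type $d$ in diagonal planes. Take $v=(1,1,r)$ with $r$ odd, where $r$ is large in the tetragonal case and $r=1$ in the cubic case. Its projections to coordinate planes are parallel to no vector of type $e$. A diagonal plane either contains $v$, or $\pi v$ is a coordinate direction, and no vector of type $d$ has such a direction. Moreover, $v$ is normal to no axis of order at least $3$, and the reflection in $v^\perp$ does not preserve $\Lambda$. So Lemma \ref{adm} applies again.

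\medskip\noindent{\bf Noncubic groups with intersecting mirrors.}
Two mirrors meet in a line with $P$-invariant direction $v$. This is clear for orthorhombic groups. Otherwise some mirror is parallel to the principal axis, and we intersect it with a rotated image. Take this line as the axis in (N3).

Every wallpaper group containing a rotation has at least two orbits of rotation centers. Let $J=1$, and let $\ell_1$ lie over a rotation center of $\bar G$ not equivalent to the axis. In the block of Lemma \ref{neck}, a symmetry $\sigma$ preserves the direction of the chains and permutes the necklaces. Modulo $G$ it preserves one of them, and then fixes each of its beads. So it fixes the axis pointwise and preserves a large bead. The bead is a regular polygon (or a pair) with planar symmetry group $K$. Hence $\sigma\in K$.

\medskip\noindent{\bf The remaining 18 cubic groups.}
With the first choice of origin in \cite{IT}, $G_0$ contains the tetrahedral rotation group $T$. Let $\Sigma_1$ be the orbit of the following rotation axes:
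\begin{itemize}
\item $(t,0,\frac12)$ and $(t,\frac12,0)$ for the lattices $P$ and $I$, where $G0\subset\Z^3\cup(\frac12+\Z)^3$;
\item $(\frac18,t,\frac14-t)$ for $Fd\bar3m$ and $Fd\bar3c$, where $G0\subset\frac14\Z^3$;
\item $(t,\frac14,\frac14)$ for the other $F$ groups, where $G0\subset\frac12\Z^3$.
\end{itemize}
Thus $0\notin\Sigma_1$. Let $\Sigma_2$ and $\Sigma_3$ be the orbits of the axes $(t,0,0)$ and $(t,t,t)$. Every line of $\Sigma_i$ crosses another one. So $\Sigma_1$ and $\Sigma_1\cup\Sigma_2\cup\Sigma_3$, cut at the crossings, are rigid nets. Let $V_i$ be the potential of $\Sigma_i$ with unit density. By symmetry and subharmonicity, $V_1=V_1(0)+c|x|^2+O(|x|^3)$.

If $G_0$ is $T_d$ or $O_h$, apply Lemma \ref{net} to $\Sigma_1$ at $z=0$, with the cluster $G_0(t,t,t)$ and minimization in $t>0$. This tetrahedron or cube has symmetry group $G_0$, so the configurations are exact.

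Let $G_0$ be $T$, $T_h$ or $O$. On the scale $\varepsilon^{1/(\alpha+1)}$ near $0$, the function $V_1+\varepsilon V_2$ converges smoothly off the axes, after normalization, to
$$
|x|^2+\sum_{i<j}f(x_i^2+x_j^2),\qquad f(t)=b\,t^{(1-\alpha)/2},\quad b>0.
$$
The limit has a critical point $t_0(1,1,1)$, $t_0>0$. There its radial second derivative is $2(\alpha+1)$ and its Laplacian is $3(\alpha+1)$, so the other two eigenvalues equal $(\alpha+1)/2$. For displacements $w\perp(1,1,1)$ its cubic term is $(2t_0f''-\frac43t_0^3f''')\sum w_i^3$, which is nonzero.

Use cylindrical coordinates $(t,\rho,\theta)$ about the threefold axis. For a small fixed $\varepsilon$, the function $V_1+\varepsilon V_2$ then has a minimum on this axis with expansion
$$
{\rm const}+\tfrac12(a't^2+a\rho^2)+\kappa\rho^3\cos3(\theta-\theta_0)+\kappa_1t^3+\kappa_2t\rho^2+\dots,\qquad \kappa\ne0.
$$
The ratio $a'/a$ is close to $4$. Since $\alpha>3$, we may assume $a'<(\alpha+1)a$.

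Now put $V=V_1+\varepsilon V_2+\delta^{\alpha+1}V_3$. On the scale $\delta\to0$ the leading part is $\frac12(a't^2+a\rho^2)+b'\rho^{1-\alpha}$, $b'>0$, which has a nondegenerate circle of minima. The next term has order $\delta$, and it has nondegenerate minima on this circle because $\kappa\ne0$. So for small $\delta$, $V$ has a nondegenerate minimum $z$, and $G_z$ is trivial. The eigenvalues of $D^2V(z)$ are close to $(\alpha+1)a$, $0$ and $a'$, and the eigenvector of the small one is nearly angular.

Apply Lemma \ref{net} with a small block around the triangle of Lemma \ref{tri}, with altitude along that eigenvector. A symmetry $\sigma$ permutes the lines of the net, since only they contain unboundedly many points per unit length as $m\to\infty$. Modulo $G$ it preserves the triangle, so it fixes the apex and the midpoint of the base. It preserves the nearest line, which is the threefold axis, and so fixes the projection of the apex to it. These three fixed points span a plane almost normal to the axis. Hence $\sigma$ is the identity or a reflection with normal $(1,1,1)$. The latter sends $(1,0,0)$ to the direction $(1,-2,-2)$, which does not occur in the net. This completes the proof of (a).

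\subsection{Reflection groups in $\R^k$}

In case (d), the chamber is a simple polytope containing exactly one point of each orbit. Give its edges distinct densities. Their orbits form a rigid net, and we use the first part of Lemma \ref{net}.

Suppose that there are symmetries $\sigma_m\notin G$ for infinitely many $m$. Modulo $\Lambda$, they subconverge to an isometry $\sigma$ preserving $\mu$, and hence the orbit of each edge. The orbit of a vertex $o$ is the intersection of two such orbits, so we may assume $\sigma o=o=0$.

Let $e_1,\dots,e_k$ be the unit vectors along the edges of the chamber at $0$, and let $e=\sum e_i$. Modulo $G_0$, the vector $\sigma e$ lies in the cone of the chamber, and $\sigma e_i\in G_0e_i$. For $x,y$ in this cone and $g\in G_0$ we have $x\cdot gy\le x\cdot y$, with equality for interior $x$ only if $gy=y$. Hence
$$
|e|^2=\sum\sigma e\cdot\sigma e_i\le\sigma e\cdot e.
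$$
So $\sigma e=e$, and the equality case gives $\sigma={\rm id}$. For large $m$, $\sigma_m$ now maps the points in the middle of each of these $k$ edges into the same edge. It preserves the $k$ lines and is close to the identity, so it is the identity. This contradiction completes the proof of Theorem \ref{main}. \hfill$\square$

\begin{rem}\rm
For any $G$, the sublevel sets of $E$ on any given number of free orbits are compact. So Theorem \ref{red} gives arbitrarily many $G_R$-invariant positive solutions for every crystallographic group. For the groups not covered by Theorem \ref{main}, only exactness remains open.
\end{rem}

\section*{Appendix}

\subsubsection*{Proof of Lemma \ref{tri}}

Take the vertices $(\pm b/2,-H/3)$ and $(0,2H/3)$, with legs of length $l$. Put $w_b=\alpha b^{-\alpha-2}$ and $w_l=\alpha l^{-\alpha-2}$. The equilibrium equations are $a_1=2w_b+w_l$ and $a_2=3w_l$. They determine $b<l$.

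In the Hessian, translations split off with eigenvalues $a_i$. If $k=3$, the other variations of $x_3$ have eigenvalues $a_3-a_1$ and $a_3-a_2$. The remaining variations are linear maps of the plane, and by symmetry the diagonal and off-diagonal maps decouple. On diagonal maps the Hessian is a positive combination of the squared variations of $b$ and $l$, so it is positive definite. On $(x_1,x_2)\mapsto(\beta x_2,\gamma x_1)$ it equals
$$
(a_1-a_2)\Big(\frac{2H^2}3\beta^2-\frac{b^2}2\gamma^2\Big)+\frac{(\alpha+2)w_lb^2H^2}{2l^2}(\beta+\gamma)^2.
$$
With $t=b^2/l^2<1$ and $\omega=1+\alpha/2$, the determinant of this form is a positive multiple of $\omega(1-t)-(t^{-\omega}-1)$. This is negative by convexity. \hfill$\square$

\subsubsection*{Proof of Lemma \ref{chiral}}

The cluster will be a star with $\nu$ rays of $m$ points each, with a small triangle on each bisector pointing across it. By scaling we take $Q=m^\alpha|x|^2$. Put
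$$
h=m^{-\frac{\alpha-1}{\alpha+1}},\quad \tau=m^{-\frac\alpha{\alpha+2}};\qquad\mbox{then}\quad mh^{1-\alpha}=m^\alpha h^2,\quad mh\to\infty,\quad mh^3\to0,\quad \tau=o(h).
$$
The energy is invariant under rotations. We include the rotation angle in $\A$ as a circle factor and write one ray as $r_je^{i\theta_j}$, where $0=r_0<r_1<\dots<r_m$ and $\theta_1=0$. The energy of the star divided by $\nu$ is
$$
F(r,\theta)=\sum_{i<j}\Theta(r_i,r_j,\theta_i-\theta_j)+\sum_j\big(c(\nu)r_j^{-\alpha}+m^\alpha r_j^2\big).
$$
Let $\A=\{F(r,0)\le\min F(\cdot,0)+m^\alpha h\}$ and $g_j=r_j-r_{j-1}$.

\emph{Step 1: gaps.} We use the point-moving argument familiar from minimal energy problems \cite{BHS}. Average over the $t\in[1,2]$ at distance at least $1/(4m)$ from all $r_j$. This shows that a point can be inserted at cost $Cm^\alpha$. So on $\A$, removing any point gains at most $Cm^\alpha$. Hence $g_j\ge c/m$ and $c\le r_m\le C$.

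Moving $r_m$ to the midpoint $t$ of the $j$th gap gives $cg_j\le r_m^2-t^2\le C(mg_j)^{1-\alpha}+h$. Since $(mh)^{1-\alpha}=h^2$, we obtain
\begin{equation}\label{gaps}
g_j\le C/m\quad\mbox{if }r_j\le r_m/2,\qquad g_j\le Ch\quad\mbox{for all }j.
\end{equation}

Let $N=\lfloor m\sqrt h\rfloor$. Replace $r_1,\dots,r_N$ by equally spaced points with the same ends, at spacing $a\asymp1/m$. The terms other than their mutual interaction along the ray increase by at most $Cm^\alpha(1+Nh)$. Lemma \ref{jensen} gives $\sum_{j=2}^N\psi(g_j/a)\le C(1+mh^{3/2})=o(mh)$. By the Cauchy--Schwarz inequality, $r_j=ja+o(h)$ for $j=O(mh)$.

\emph{Step 2: the trap.} Let $\mathcal V$ be the sum of $Q$ and the potential of the star at $\theta=0$. By Step 1, locally off the rays and with all derivatives,
$$
\frac{\mathcal V(h\rho e^{i\varphi})}{m^\alpha h^2}=\rho^2+\frac{\rho^{1-\alpha}f(\varphi)}{ma}+o(1),\qquad f(\varphi)=\int_0^\infty\Theta(1,t,\varphi)\,dt.
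$$
So $\mathcal V$ has a critical point $z(r)$ on the bisector $\varphi=\pi/\nu$, with $|z(r)|\asymp h$. The radial and angular eigenvalues of $m^{-\alpha}D^2\mathcal V$ there tend to
$$
a_1=2(\alpha+1),\qquad a_2=\frac{2f''(\pi/\nu)}{(\alpha-1)f(\pi/\nu)}.
$$
By (\ref{HG}), $a_2>0$.

We check that $a_1>a_2$. The difference is a positive multiple of $\int\cos2\chi\,|z-x|^{-\alpha-2}\,|dx|$ over the rays, where $\chi$ is the angle between $z-x$ and the bisector. Put $I_\alpha=\int_{-\pi/2}^{\pi/2}\cos^\alpha\omega\,d\omega$. For $\nu=2$ we get a positive multiple of
$$
\int_{-\pi/2}^{\pi/2}\cos2\omega\cos^\alpha\omega\,d\omega=\frac{\alpha I_\alpha}{\alpha+2}>0.
$$
For $\nu=3$ the opposite ray has $\chi=0$, and each adjacent ray gives a positive multiple of
$$
\int_{-\pi/6}^{\pi/2}\cos\Big(2\omega+\frac\pi3\Big)\cos^\alpha\omega\,d\omega\ge\frac{\alpha I_\alpha}{2(\alpha+2)}-\int_{\pi/6}^{\pi/2}\cos^\alpha\omega\,d\omega>\Big(\frac14-\frac15\Big)I_\alpha.
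$$
Here the ratio of the last integral to $I_\alpha$ decreases in $\alpha$ and equals $\frac13-\frac{\sqrt3}{4\pi}<\frac15$ at $\alpha=2$.

We add to the star the $C_\nu$-orbit of $z(r)+\tau Z$, where $Z$ lies in a small block around the triangle of Lemma \ref{tri} for $Q'=\frac12(a_1x_1^2+a_2x_2^2)$, with $x_1$ radial.

\emph{Step 3: angles.} Put $\|\theta\|^2=\sum_{i<j}w(r_i,r_j)(\theta_i-\theta_j)^2$. Lemma \ref{angle} gives $w(r_{j-1},r_j)\ge cr_j^2g_j^{-\alpha-2}$. With (\ref{gaps}) this yields
$$
|\theta_j|\le Cm^{-\alpha/2}\|\theta\|\quad\mbox{if }r_j\le r_m/2,\qquad |\theta_j|\le Cm^{(1-\alpha)/2}\|\theta\|\quad\mbox{for all }j.
$$
Let $\|\theta\|\le\varrho=Lm^{\alpha/2}h^2$, with a constant $L$. Note that $\varrho^2=L^2mh^{3-\alpha}=o(h^{-\alpha})$. So all $\theta_j$ are $o(1)$, and $r_j|\theta_j-\theta_{j-1}|/g_j\le C\varrho h^{\alpha/2}=o(1)$. Hence Lemma \ref{angle} applies to every pair, and $-\theta\cdot\nabla_\theta F\asymp\|\theta\|^2$.

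The interaction $I$ of the star with the triangles satisfies $|\partial_{\theta_j}I|\le Chr_j(h+r_j)^{-\alpha-2}$. Summing over the two ranges of $j$, we get
$$
|\theta\cdot\nabla_\theta I|\le C\big(mh^{1-\alpha}m^{-\alpha/2}+mh\,m^{(1-\alpha)/2}\big)\|\theta\|\le Cm^{\alpha/2}h^2\|\theta\|.
$$
The same bound holds for $\nabla_ZI$ in place of $I$. So for large $L$, (B1) holds on $\|\theta\|=\varrho$, after a linear change of $\theta$ as in Lemma \ref{net}. The angles change the energy and its $Z$-gradient by $O(\varrho^2)=o(\tau^{-\alpha})$.

\emph{Step 4: conclusion.} Distinct triangles interact with energy $O(h^{-\alpha})=o(\tau^{-\alpha})$, and $m^\alpha\tau^2=\tau^{-\alpha}$. Hence the total energy multiplied by $\tau^\alpha/\nu$ is
$$
\tau^\alpha\big(F(r,0)+3\mathcal V(z(r))\big)+\E_{Q'}(Z)+o(1).
$$
Since $\mathcal V(z(r))=O(m^\alpha h^2)$ and $\tau^{-\alpha}$ are both $o(m^\alpha h)$, Remark \ref{prod} gives a block.

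A symmetry of a cluster in this block fixes the origin and preserves the innermost $\nu$ points. Modulo $C_\nu$, it is therefore the identity or the reflection in the bisector. The latter does not preserve the triangle, whose altitude is nearly normal to the bisector. \hfill$\square$

\end{document}
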